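\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\Delta_\Gamma}
\newcommand{\SG}{\nabla_\Gamma}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Crit}{\mathcal S}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[A Lipid Raft Model and the Ohta-Kawasaki Equation]{On a Lipid Raft Model with Reaction-Type Exchange and its Convergence to the Ohta-Kawasaki Equation}
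\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bulk-surface model for lipid rafts of Garcke, Kampmann, R\"atz and R\"oger with its quadratic exchange law and without any cut-off. We prove global well-posedness for square integrable data, with bounds that are uniform in time, in the affinity parameter $\delta$ and in the cytosolic diffusivity $D$. As $\delta\to0$ and $D\to\infty$ jointly, solutions converge to a modified Ohta-Kawasaki flow at the rate $\delta+1/D$. The data need not be well prepared, and the rate is exact whenever the limit is not spatially constant. For large times every solution stays within $O((\delta+1/D)^\gamma)$ of the stationary states of the classical Ohta-Kawasaki equation. For $D=\infty$ every solution converges to a single stationary state.
\end{abstract}

\keywords{partial differential equations on surfaces, phase separation, Cahn-Hilliard equation, Ohta-Kawasaki equation, singular limits}
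\subjclass[2020]{35K52, 35B25, 35B40, 35Q92, 92C37}

\maketitle

\section{Introduction}

Two standard descriptions of phase separation lead to very different patterns. Under the Cahn-Hilliard equation \cite{CH} the phases coarsen up to the size of the system. The Ohta-Kawasaki energy \cite{OK} for diblock copolymers contains a long-range repulsion, which arrests coarsening and produces spots and stripes.

Domains of intermediate size also occur on cell membranes. These lipid rafts are rich in saturated lipids and cholesterol, and their limited size has been attributed to an exchange of material with the interior of the cell, see e.g.\ \cite{Fo}. Garcke, Kampmann, R\"atz and R\"oger \cite{GKRR} modelled this by a Cahn-Hilliard system on the membrane, coupled to diffusion in the cytosol through a quadratic reaction law. Formal arguments and simulations in \cite{GKRR} indicate that the long-time patterns are those of the Ohta-Kawasaki energy if the cytosolic diffusivity $D$ and the lipid-cholesterol affinity $1/\delta$ are large.

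The rigorous analysis was begun by Abels and Kampmann \cite{AK}, see also \cite{AK2} for the sharp interface limit. For finite $D$ they construct solutions if the exchange term grows at most linearly, so the reaction law has to be cut off. For the reduced model $D=\infty$ they show that a subsequence of solutions converges weakly, on bounded time intervals, to a solution of a modified Ohta-Kawasaki equation as $\delta\to0$. Wu and Xu \cite{WX} treat singular potentials. They also assume linear growth for finite $D$, and they obtain a global attractor for the reduced model with the reaction law. We are not aware of an earlier global existence result for the full model without cut-off, of a convergence rate, or of a proof of the long-time connection with the Ohta-Kawasaki equation. This paper provides all three in the setting of \cite{AK}.

In contrast to second order bulk-surface systems such as \cite{FLT}, no maximum principle is available for the concentrations on the membrane. Moreover, the free energy of general data is of order $1/\delta$. Our estimates therefore start from two other observations. An affine function of the cytosolic concentration stays nonnegative, and because of this the reaction term has a good sign in an $L^2$ estimate on the membrane. In that estimate the terms of order $1/\delta$ combine to a square.

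\section{Problem Statement and Main Results}

Let $B\subset\R^3$ be a bounded domain with smooth connected boundary $\G$ and outer normal $\nu$. Let $\eps,c_1,c_2>0$ and $W(s)=(1-s^2)^2$. The unknowns are the cholesterol concentrations $u$ in $B$ and $v$ on $\G$ and the relative lipid concentration $\varphi$ on $\G$. They satisfy
\begin{alignat}{2}
\pd_tu&=D\Delta u\ \text{ in }B,&\qquad -D\nabla u\cdot\nu&=q\ \text{ on }\G,\label{eq:u}\\
\pd_t\varphi&=\SL\mu,&\mu&=-\eps\SL\varphi+\eps^{-1}W'(\varphi)-\tfrac12\theta,\label{eq:phi}\\
\pd_tv&=\SL\theta+q,&\theta&=\tfrac2\delta(2v-1-\varphi),\label{eq:v}
\end{alignat}
with the exchange term
\begin{equation}\label{eq:q}
q=c_1u(1-v)-c_2v.
\end{equation}
By $D=\infty$ we mean the \emph{reduced model}, in which $u$ is constant in space and \eqref{eq:u} is replaced by $|B|\pd_tu=-\int_\G q$.

We fix arbitrary $\delta_0,D_0>0$ and always assume
\[
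\delta\in(0,\delta_0],\qquad D\in[D_0,\infty],\qquad \eta:=\delta+1/D .
\]
Constants may depend on $B,\eps,c_1,c_2,\delta_0,D_0$ and on the quantities indicated. Unless stated otherwise, they do not depend on $\delta$ or $D$. We write $\bar g$ for the mean value of a function on $B$ or on $\G$. In the second case $g_\G:=P_\G g:=g-\bar g$. The subscript $(0)$ marks spaces of mean value free functions.

Let $\HH=L^2(B)\times L^2(\G)\times L^2(\G)$. Initial data $(u_0,\varphi_0,v_0)\in\HH$ are called \emph{admissible} if $u_0\ge-c_2/c_1$, which includes the physical case $u_0\ge0$. The letter $R$ denotes a bound for their norm in $\HH$. If $D=\infty$, we replace $u_0$ by $\bar u_0$.

Let $V=H^1(B)$ if $D<\infty$, and let $V$ be the space of constants if $D=\infty$. A \emph{weak solution} is a triple $U=(u,\varphi,v)$ which for every $T$ belongs to $C([0,T];\HH)$ and $L^2(0,T;V\times H^2(\G)\times H^1(\G))$, whose time derivative belongs to the dual of the latter space, and which satisfies
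\begin{gather*}
\langle\pd_tu,\xi\rangle+D\int_B\nabla u\cdot\nabla\xi=-\int_\G q\xi,\\
\langle\pd_t\varphi,\zeta\rangle=\int_\G\mu\SL\zeta,\qquad
\langle\pd_tv,\zeta\rangle+\int_\G\SG\theta\cdot\SG\zeta=\int_\G q\zeta
\end{gather*}
for all $\xi\in V$, $\zeta\in H^2(\G)$ and almost all $t$. For $D=\infty$ the term containing $D$ is omitted. The solutions of the reduced model in \cite{AK} belong to this class by elliptic regularity. Weak solutions conserve
\[
m:=\bar\varphi\qquad\text{and}\qquad M:=\int_Bu+\int_\G v .
\]

\begin{theorem}[Global Well-Posedness]\label{thm:ex}
For admissible data, \eqref{eq:u}--\eqref{eq:q} has exactly one weak solution on $[0,\infty)$. It depends continuously on the data and satisfies $u\ge-c_2/c_1$ and $\sup_{t\ge0}\norm{U(t)}_\HH\le C(R)$. For every $\tau>0$,
\begin{equation}\label{eq:smooth}
\norm{u(t)}_{H^{3/4}(B)}+\norm{\varphi(t)}_{H^2(\G)}+\norm{v(t)}_{H^1(\G)}\le C(R,\tau)\qquad\text{for all }t\ge\tau .
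\end{equation}
After a time $T_R$ the left-hand side is bounded by $C(m,M)$. In particular, the semiflow on the admissible data with given $m$ and $M$ has a compact global attractor.
\end{theorem}

The proof is given in Section \ref{sec:ex}. Next we describe the limit problem. Let $u^0=u^0(t)$ solve
\begin{equation}\label{eq:ode}
|B|\ddt u^0=-c_1|\G|u^0+(c_1u^0+c_2)(M-|B|u^0),\qquad u^0(0)=\bar u_0 .
\end{equation}
In terms of $\kappa:=c_1u^0+c_2$ this reads $\kappa'=-(\kappa-k_\infty)(\kappa-k_-)$, where the roots $k_-<0<k_\infty$ depend on $M$ and have the product $-c_1c_2|\G|/|B|$. Since $\kappa(0)\ge0$, the function $\kappa$ is positive for $t>0$ and tends to $k_\infty$. Let $\psi$ be the mean value free solution of the modified Ohta-Kawasaki equation
\begin{align}
\tfrac54\pd_t\psi&=\SL\big(-\eps\SL\psi+\eps^{-1}W'(m+\psi)\big)-\tfrac14\kappa(t)\psi,\label{eq:OK}\\
\psi(0)&=\tfrac45P_\G\varphi_0+\tfrac25P_\G v_0 .\label{eq:OK0}
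\end{align}
Equation \eqref{eq:OK} is the limit equation of \cite{AK}. We set
\[
U^0=(u^0,\varphi^0,v^0),\qquad\varphi^0=m+\psi,\qquad v^0=\frac{M-|B|u^0}{|\G|}+\frac\psi2 .
\]

\begin{theorem}[Convergence to a Modified Ohta-Kawasaki Equation]\label{thm:rate}
For all admissible data and all $0<\tau<T$,
\begin{gather}
\int_0^T\norm{U-U^0}_\HH\,dt\le C(R,T)\Big(\delta+\frac1D\Big),\label{eq:rate1}\\
\sup_{[\tau,T]}\Big(\norm{u-u^0}_{L^2(B)}+\norm{\varphi-\varphi^0}_{H^{3/2}(\G)}+\norm{v-v^0}_{H^{3/2}(\G)}\Big)\le C(R,\tau,T)\Big(\delta+\frac1D\Big).\label{eq:rate2}
\end{gather}
If $\psi$ does not vanish identically on $\G\times(\tau,T)$, there is $c>0$, depending on the data, $\tau$ and $T$, such that
\begin{equation}\label{eq:lower}
\int_\tau^T\norm{U-U^0}_\HH\,dt\ge c\Big(\delta+\frac1D\Big)\qquad\text{whenever }\delta+\frac1D\text{ is small enough}.
\end{equation}
\end{theorem}

We prove this in Section \ref{sec:OK}. Note that \eqref{eq:rate2} gives uniform convergence on $\G$.

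\begin{remark}
The initial value \eqref{eq:OK0} equals $P_\G\varphi_0$ only if the data are well prepared, i.e.\ if $2v_0-\varphi_0$ is constant. Otherwise there is an initial layer. In \cite[Theorem 2.8]{AK}, $\varphi_\G$ converges weakly in $H^1(0,T;H^{-1}(\G))$, and such convergence preserves initial values. That theorem should therefore be read for well prepared data. This assumption is implicit in its proof, since the energy used there contains the term $\frac1{2\delta}\int_\G|P_\G(2v-\varphi)|^2$.
\end{remark}

We turn to large times. Set $u_\infty=(k_\infty-c_2)/c_1$ and $v_\infty=(M-|B|u_\infty)/|\G|$. For $\kappa\equiv k_\infty$, equation \eqref{eq:OK} is a gradient flow of the Ohta-Kawasaki energy
\[
\E(\psi)=\int_\G\Big(\frac\eps2|\SG\psi|^2+\frac1\eps W(m+\psi)+\frac{k_\infty}8\psi(-\SL)^{-1}\psi\Big),\qquad\psi\in H^1_{(0)}(\G).
\]
We denote its set of critical points by $\Crit$.

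\begin{theorem}[Stationary Limits in the Reduced Model]\label{thm:conv}
Let $D=\infty$. For all admissible data, $U(t)$ converges in $\R\times H^1(\G)\times L^2(\G)$ to a stationary solution as $t\to\infty$. The limit of $u$ is $u_\infty$, and the limit $\phi$ of $\varphi_\G$ solves
\begin{equation}\label{eq:screened}
-\eps\SL\phi+\frac1\eps P_\G W'(m+\phi)+\frac{k_\infty}4\Big(-\SL+\frac{\delta k_\infty}4\Big)^{-1}\phi=0 .
\end{equation}
\end{theorem}

\begin{theorem}[Ohta-Kawasaki Patterns for Large Times]\label{thm:long}
There are $C>0$ and $\gamma\in(0,1]$, depending on the admissible data only through $m$ and $M$, such that $\limsup_{t\to\infty}\norm{u(t)-u_\infty}_{L^2(B)}\le C/D$ and
\[
\limsup_{t\to\infty}\ \inf_{\psi_*\in\Crit}\Big(\norm{\varphi(t)-m-\psi_*}_{H^{3/2}(\G)}+\norm{v(t)-v_\infty-\tfrac12\psi_*}_{H^{3/2}(\G)}\Big)\le C\Big(\delta+\frac1D\Big)^\gamma .
\]
One can take $\gamma=1$ if $\E$ is a Morse-Bott function, i.e.\ if near each $\psi_*\in\Crit$ the set $\Crit$ is a $C^1$ manifold of dimension $\dim\ker\E''(\psi_*)$.
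\end{theorem}

The proofs are in Sections \ref{sec:red} and \ref{sec:long}. One might hope that $\gamma=1$ in general, or that Theorem \ref{thm:rate} holds with constants independent of $T$. Both statements are false. Let $0<\lambda_1\le\lambda_2\le\dots$ be the positive eigenvalues of $-\SL$ and put
\[
p_j=\eps\lambda_j+\eps^{-1}W''(m)+\frac{k_\infty}{4\lambda_j}.
\]

\begin{proposition}\label{prop:no}
Let $D=\infty$. In each of the following cases there is $c>0$ such that the assertion holds for all small $\delta$.
\begin{enumerate}
\item If $m=0$ and $\min_jp_j=0$, then $\Crit=\{0\}$, but there is a stationary solution with $\norm\varphi_{L^2(\G)}\ge c\sqrt\delta$. Hence $\gamma\le1/2$ in this case.
\item If $\min_jp_j<0$ and no $p_j$ vanishes, there are smooth admissible data, arbitrarily close to $(u_\infty,m,v_\infty)$, with $\lim_{t\to\infty}\norm{\varphi(t)-\varphi^0(t)}_{H^1(\G)}\ge c$.
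\end{enumerate}
\end{proposition}

Both cases occur for $m=0$ and $\eps^2\lambda_1<4$, because $k_\infty$ takes every positive value as $M$ varies. We do not determine the best $\gamma$ in degenerate cases, nor whether solutions with $D<\infty$ converge as $t\to\infty$. Singular potentials are not treated here.

\section{Solutions to the Full and Reduced Model}\label{sec:ex}

We write $\norm\cdot$ for the norm of $L^2(\G)$, $f=W'/\eps$ and $A=-\SL$. Spaces without a domain refer to $\G$, and $L^rL^s$ stands for $L^r(0,T;L^s(\G))$. Let $\omega_j$ be orthonormal eigenfunctions for the $\lambda_j$ and $g_j=\int_\G g\omega_j$. For mean value free $g$, or pairs of such functions, $\norm g_s^2=\sum_j\lambda_j^s|g_j|^2$ defines an equivalent norm of $H^s$. We use the embeddings $H^{1/2}\subset L^4$ and $H^{3/2}\subset L^\infty$, the interpolation inequalities
\begin{equation}\label{eq:GN}
\norm g_{L^4}^2\le C\norm g\norm g_{H^1},\qquad\norm g_{L^\infty}^2\le C\norm g\norm g_{H^2},\qquad\norm{\SG g}_{L^4}^2\le C\norm g_{L^\infty}\norm g_{H^2},
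\end{equation}
and the trace inequalities
\begin{equation}\label{eq:trace}
\norm\xi_{L^4(\G)}\le C\norm\xi_{H^1(B)},\qquad\norm\xi_{L^{8/3}(\G)}\le C\norm\xi_{H^{3/4}(B)}\le C\norm\xi_{L^2(B)}^{1/4}\norm\xi_{H^1(B)}^{3/4}.
\end{equation}
We also use Henry's inequality \cite[Lemma 7.1.1]{He}. If $0<\beta<1$ and $y,y_0\ge0$ are integrable on $(0,T)$ with $y\le y_0+Kt^{-\beta}*y$, then $y\le y_0+C(K,\beta,T)\,t^{-\beta}*y_0$.

We introduce the variables
\[
k=c_1u+c_2,\qquad z=1-v,\qquad X=(\varphi_\G,v_\G),\qquad w=v_\G-\tfrac12\varphi_\G .
\]
Then $q=kz-c_2$ and $\theta_\G=4w/\delta$, and admissibility means $k(0)\ge0$. The bulk equation becomes
\begin{equation}\label{eq:k}
\langle\pd_tk,\xi\rangle+D\int_B\nabla k\cdot\nabla\xi=-c_1\int_\G(kz-c_2)\xi .
\end{equation}
As in \cite{AK}, we project the surface equations onto their mean value free parts. This gives
\begin{equation}\label{eq:X}
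\pd_tX+L_\delta X=F:=(-Af(\varphi),q_\G),\qquad L_\delta X=\Big(\eps A^2\varphi-\frac2\delta Aw,\ \frac4\delta Aw\Big).
\end{equation}
The operator $L_\delta$ is self-adjoint in $L^2_{(0)}\times L^2_{(0)}$. Its quadratic form satisfies
\begin{equation}\label{eq:Q}
Q:=\eps\norm{\varphi_\G}_2^2+\frac4\delta\norm w_1^2\ge c\big(\norm{\varphi_\G}_2^2+\norm{v_\G}_1^2\big).
\end{equation}

\subsection{Existence and Uniqueness}

\begin{lemma}\label{l:ex}
For admissible data there is a global weak solution with $k\ge0$ and
\begin{equation}\label{eq:local}
\sup_{0<t\le T}\big(\norm{U(t)}_\HH+tQ(t)\big)+\int_0^T\big(Q+\norm k_{H^1(B)}^2\big)\le C(R,T).
\end{equation}
\end{lemma}

\begin{proof}
We replace $q$ by $k^+z-c_2$ and use a Galerkin scheme based on the eigenfunctions of $\SL$ and of the Neumann Laplacian, including the constants. For $D=\infty$ only constants are used in $B$. We omit the index of the approximation.

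Testing \eqref{eq:phi} with $\varphi$ and \eqref{eq:v} with $-z$ gives
\[
\frac12\ddt\big(\norm\varphi^2+\norm z^2\big)+Q+\int_\G f'(\varphi)|\SG\varphi|^2+\int_\G k^+z^2=c_2\int_\G z .
\]
The function $h(s)=\int_0^s\min(f',0)$ is bounded. Therefore
\[
\int_\G f'(\varphi)|\SG\varphi|^2\ge\int_\G h(\varphi)A\varphi\ge-\frac\eps2\norm{\varphi_\G}_2^2-C,
\]
and we obtain the basic estimate
\begin{equation}\label{eq:E1}
\ddt\big(\norm\varphi^2+\norm z^2\big)+Q+2\int_\G k^+z^2\le C+2c_2\int_\G z .
\end{equation}
It bounds $\varphi$ and $z$ in $L^\infty L^2$ and $Q$ in $L^1(0,T)$. By \eqref{eq:GN} and \eqref{eq:Q}, $\varphi$ is bounded in $L^4L^\infty$ and $z$ in $L^4L^4$.

Next we test the bulk equation with $k$. By \eqref{eq:trace},
\begin{equation}\label{eq:cubic}
\int_\G|z|k^2\le C\norm z_{L^4}\norm k_{L^2(B)}^{1/2}\norm k_{H^1(B)}^{3/2},
\end{equation}
so Young's inequality yields
\begin{equation}\label{eq:E2}
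\ddt\norm k_{L^2(B)}^2+D_0\norm k_{H^1(B)}^2\le C\big(1+\norm z_{L^4}^4\big)\big(1+\norm k_{L^2(B)}^2\big).
\end{equation}
Gronwall's inequality gives the bounds on $k$ in \eqref{eq:local}.

From \eqref{eq:GN} and \eqref{eq:trace} we have $\norm{Af(\varphi)}\le C(1+\norm\varphi_{L^\infty}^2)\norm\varphi_{H^2}$ and $\norm q\le C(1+\norm k_{H^1(B)}\norm z_{H^1})$. Testing \eqref{eq:X} with $L_\delta X$ therefore gives
\[
Q'\le\norm F^2\le C\big(1+\norm\varphi_{L^\infty}^4+\norm k_{H^1(B)}^2\big)(1+Q).
\]
Both factors on the right are bounded in $L^1(0,T)$. Hence $Q(t)\le C(1+Q(s))$ for $0<s<t\le T$, and integration in $s$ bounds $tQ(t)$. We also record that
\begin{equation}\label{eq:fq}
\norm{f(\varphi)}_{L^2L^2}+\norm q_{L^2L^{4/3}}\le C(R,T),\qquad L^{4/3}\subset H^{-1}.
\end{equation}

For fixed $\delta$ and $D$, these estimates bound the time derivatives in the dual spaces. By the Aubin-Lions theorem, a subsequence converges strongly in $L^2(0,T;H^{3/4}(B)\times L^2\times L^2)$ for every $T$. Together with \eqref{eq:fq} this identifies the weak limits of $f(\varphi)$ and $k^+z$. The limit is a weak solution of the modified problem and satisfies \eqref{eq:local}. Finally, we test its bulk equation with $-k^-$, where $k^-=\max(-k,0)$. This gives
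\[
\frac12\ddt\norm{k^-}_{L^2(B)}^2\le c_1\int_\G(k^+z-c_2)k^-=-c_1c_2\int_\G k^-\le0 .
\]
Thus $k\ge0$, and the original problem is solved.
\end{proof}

\begin{lemma}\label{l:uniq}
Let $U_1,U_2$ be weak solutions with $k_1\ge0$, and mark differences by a hat. Then
\[
\sup_{[0,T]}\norm{\hat U}_\HH^2+\int_0^T\hat Q\le C\norm{\hat U(0)}_\HH^2,
\]
where $\hat Q$ is the form \eqref{eq:Q} of $\hat X$, and $C$ depends on $T$ and the norms of $U_1$ and $U_2$.
\end{lemma}

\begin{proof}
We have $\hat q=k_1\hat z+\hat kz_2$. With $Y=\norm{\hat\varphi}^2+\norm{\hat z}^2+\norm{\hat k}_{L^2(B)}^2$,
\[
\frac12Y'+\hat Q+D_0\norm{\nabla\hat k}_{L^2(B)}^2\le-\int_\G\big(f(\varphi_1)-f(\varphi_2)\big)A\hat\varphi-\int_\G(k_1\hat z+\hat kz_2)(\hat z+c_1\hat k).
\]
The term $-\int_\G k_1\hat z^2$ is nonpositive. The two terms containing $\hat k\hat z$ are bounded by
\[
C\big(\norm{z_2}_{L^4}+\norm{k_1}_{H^1(B)}\big)\norm{\hat k}_{H^1(B)}\norm{\hat z},
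\]
and $\int_\G z_2\hat k^2$ is estimated as in \eqref{eq:cubic}. Young's inequality gives
\[
Y'+\hat Q\le C\big(1+\norm{\varphi_1}_{L^\infty}^4+\norm{\varphi_2}_{L^\infty}^4+\norm{k_1}_{H^1(B)}^2+\norm{z_2}_{L^4}^4\big)Y,
\]
and the coefficient is integrable in time.
\end{proof}

The same arguments apply to \eqref{eq:OK} for any measurable $0\le\kappa\le K$, if one tests with $\psi$, with $A^2\psi$, and with the difference of two solutions. For $\psi(0)\in L^2_{(0)}$ they give a unique weak solution, and
\begin{equation}\label{eq:psi}
\sup_{0<t\le T}\big(\norm\psi^2+t\norm\psi_2^2\big)+\int_0^T\norm\psi_2^2\le C(\norm{\psi(0)},m,K,T),\qquad\psi\in L^2_{\rm loc}((0,T];H^4).
\end{equation}

\subsection{Boundedness in Time}

\begin{lemma}\label{l:diss}
We have $\norm{U(t)}_\HH\le C(R)$ for all $t\ge0$, and $\norm{U(t)}_\HH\le C(m,M)$ for $t\ge T_R$.
\end{lemma}

\begin{proof}
The constants in this proof depend only on bounds for $|m|$ and $|M|$. The estimates \eqref{eq:E1} and \eqref{eq:E2} hold for the weak solution itself, since the test functions used there are permitted. The task is to control the term $\int_\G z$ in \eqref{eq:E1}. Put
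\[
p=\tfrac{13}{12},\qquad\rho=(1+k)^{p/2},\qquad\mathcal M=\int_B(1+k),\qquad E=\{z<1\}\subset\G .
\]
By conservation of mass, $\mathcal M-c_1|\G|\bar z$ is a constant determined by $M$. Since $\mathcal M\ge|B|$, it follows that $|\bar z|\le C\mathcal M$ and $\mathcal M\le C(1+(\bar z-1)^+)$. On $E$ we have $z_\G<1-\bar z$, so $(\bar z-1)^+|E|^{1/2}\le\norm{z_\G}$. Hence
\begin{equation}\label{eq:cheb}
|E|^{1/2}\mathcal M\le C(1+Q)^{1/2}.
\end{equation}

We test \eqref{eq:k} with $p(1+k)^{p-1}$, which is a Lipschitz function of $k\ge0$. Distinguishing the cases $z\ge1$ and $z<1$ and using Young's inequality, we find
\[
-pc_1(kz-c_2)(1+k)^{p-1}\le-c_1(1+k)^p+kz^2+C\mathbf 1_E(1+k)^{2p-1}+C\qquad\text{on }\G .
\]
The term $kz^2$ is absorbed when we add \eqref{eq:E1}. With
\[
Y=\norm\varphi^2+\norm z^2+\norm\rho_{L^2(B)}^2,\qquad\mathcal D=1+Q+\norm\rho_{H^1(B)}^2,
\]
and $(1+k)^{2p-1}=\rho^{28/13}$, we arrive at
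\begin{equation}\label{eq:Y}
Y'+c\mathcal D\le C\mathcal M+C\int_E\rho^{28/13}.
\end{equation}

H\"older's inequality gives $\mathcal M\le C\mathcal D^{1/p}$ and $\norm\rho_{L^2(B)}\le\norm\rho_{L^{2/p}(B)}^{8/9}\norm\rho_{L^6(B)}^{1/9}$, where $\norm\rho_{L^{2/p}(B)}=\mathcal M^{13/24}$. By \eqref{eq:trace} we conclude that $\norm\rho_{L^{8/3}(\G)}\le C\mathcal M^{13/108}\norm\rho_{H^1(B)}^{7/9}$. Using $\frac5{26}\ge\frac7{54}$ and \eqref{eq:cheb}, we get
\[
\int_E\rho^{28/13}\le|E|^{5/26}\norm\rho_{L^{8/3}(\G)}^{28/13}\le C\big(|E|^{1/2}\mathcal M\big)^{7/27}\norm\rho_{H^1(B)}^{196/117}\le C\mathcal D^{679/702}.
\]
The right-hand side of \eqref{eq:Y} is thus sublinear in $\mathcal D$, so that $Y'+c\mathcal D\le C$. Since $\bar z^2\le C\mathcal D^{2/p}$, we also have $Y\le C\mathcal D^{2/p}$. Therefore $Y'+cY^{p/2}\le C$. It follows that $Y\le\max(Y(0),C)$ for all times, and $Y\le C$ after a time depending only on $R$.

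It remains to bound $k$ in $L^2(B)$. Suppose that $Y\le K$ on $[t-1,t]$. Then $\int_{t-1}^t(\mathcal D+\norm z_{L^4}^4)\le C(K)$. At some $s\in(t-1,t)$ the function $\rho(s)$ is therefore bounded in $H^1(B)\subset L^6(B)$, and so $\norm{k(s)}_{L^2(B)}\le C(K)$. Now \eqref{eq:E2} gives $\norm{k(t)}_{L^2(B)}\le C(K)$. Times $t\le1$ are covered by \eqref{eq:local}.
\end{proof}

By uniqueness we may restart Lemma \ref{l:ex} at any time. Hence
\begin{equation}\label{eq:Qbound}
Q(t)\le C(R,\tau)\qquad\text{for all }t\ge\tau .
\end{equation}

\subsection{Estimates in the Bulk}

\begin{lemma}\label{l:bulk}
Let $\kappa=c_1u^0+c_2$ with $u^0$ from \eqref{eq:ode}. With constants depending on $R,\tau,T$,
\begin{gather}
\int_0^T\norm{k-\bar k}_{H^{3/4}(B)}+\sup_{t\ge\tau}\norm{k-\bar k}_{H^{3/4}(B)}+\sup_{[0,T]}|\bar k-\kappa|\le\frac CD,\label{eq:bulk1}\\
\norm{k(t)-k_\infty}_{H^{3/4}(B)}\le C\Big(\frac1D+e^{-ct}\Big)\qquad\text{for all }t\ge1 .\label{eq:bulk2}
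\end{gather}
\end{lemma}

\begin{proof}
For $D=\infty$ we have $k=\bar k$. For $D<\infty$ we use Duhamel's formula with the Neumann heat semigroup on mean value free functions. By \eqref{eq:trace}, the functional $\xi\mapsto\int_\G q\xi$ on $H^{3/4}(B)$ has norm at most $C\norm q_{L^{8/5}}\le C(1+\norm k_{H^{3/4}(B)}\norm z_{L^4})$. With $G_\beta(t)=(Dt)^{-\beta}e^{-cDt}$, the spectral theorem gives for $t>t_0\ge0$
\begin{equation}\label{eq:duh}
\norm{(k-\bar k)(t)}_{H^{3/4}(B)}\le CG_{3/8}(t-t_0)+C\int_{t_0}^tG_{3/4}(t-s)\big(1+\norm k_{H^{3/4}(B)}\norm z_{L^4}\big)\,ds .
\end{equation}
Both kernels have integral $C/D$ over $(0,\infty)$. By \eqref{eq:local}, the last bracket is bounded in $L^1(0,T)$. The choice $t_0=0$ thus bounds the first term in \eqref{eq:bulk1}.

For $t\ge\tau/4$, the norm $\norm z_{L^4}$ is bounded by \eqref{eq:Qbound}. Since $G_\beta(t)\le Ct^{-\beta}$, Henry's inequality, applied to \eqref{eq:duh} on the intervals $(t_0,t_0+\tau/4]$, bounds $\norm k_{H^{3/4}(B)}$ for $t\ge\tau/2$. We insert this into \eqref{eq:duh} with $t_0=t-\tau/2$ and use $G_{3/8}(\tau/2)\le C/D$. This bounds the second term in \eqref{eq:bulk1}.

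The choice $\xi=1$ in \eqref{eq:k} and conservation of mass give
\begin{equation}\label{eq:riccati}
\bar k'=-(\bar k-k_\infty)(\bar k-k_-)-\frac{c_1}{|B|}\int_\G(k-\bar k)z .
\end{equation}
The last term is $O(1/D)$ in $L^1(0,T)$ and in $L^\infty(1,\infty)$. Gronwall's inequality bounds $\bar k-\kappa$. Since $\bar k-k_-\ge|k_-|>0$, we also obtain \eqref{eq:bulk2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Lemmas \ref{l:ex}--\ref{l:bulk} and \eqref{eq:Qbound} give well-posedness and \eqref{eq:smooth}. Applying \eqref{eq:smooth} to the solution restarted at the time $T_R$ of Lemma \ref{l:diss}, we obtain the bound $C(m,M)$. A continuous semiflow with a compact absorbing set has a compact global attractor \cite[Theorem I.1.1]{Te}.
\end{proof}

Since $H^2$ is an algebra and $\norm{kz}\le\norm k_{L^{8/3}}\norm z_{L^8}$, we obtain from \eqref{eq:smooth}, \eqref{eq:Qbound} and \eqref{eq:X} that
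\begin{equation}\label{eq:F}
\sup_{t\ge\tau}\norm{F(t)}\le C(R,\tau),\qquad\int_\tau^T\big(\norm{\pd_tX}^2+\norm{L_\delta X}^2\big)\le C(R,\tau,T).
\end{equation}

\begin{remark}
The condition $u_0\ge-c_2/c_1$ cannot be weakened. Let $D=\infty$ and $k(0)<0$, and choose a constant $v_0$ so large that $k(0)(1-v_0)>c_2$. Then $k(0)<k_-$, and the solution of \eqref{eq:riccati} blows up in finite time.
\end{remark}

\section{Longtime Behaviour and Stationary States for the Reduced Model}\label{sec:red}

\subsection{\L ojasiewicz Inequalities}

\begin{lemma}\label{l:loj}
Let $J$ be a real analytic function on a Hilbert space, and let $x_*$ be a critical point at which $J''(x_*)$ is a Fredholm operator. Then there are $\vartheta\in(0,\frac12]$, $\sigma\in(0,1]$ and $C>0$ such that near $x_*$
\begin{equation}\label{eq:loj}
|J(x)-J(x_*)|^{1-\vartheta}\le C\norm{J'(x)},\qquad\dist(x,\{J'=0\})\le C\norm{J'(x)}^\sigma .
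\end{equation}
Here $\norm\cdot$ is the dual norm. If $J$ is Morse-Bott at $x_*$, one can take $\sigma=1$.
\end{lemma}

\begin{proof}
The first inequality is the \L ojasiewicz-Simon inequality \cite{Si} in the form \cite[Theorem 1]{FM}. The second follows by the usual Lyapunov-Schmidt reduction. Identify the space with its dual, and let $P$ be the orthogonal projection onto $N=\ker J''(x_*)$. The map $\Phi(x)=J'(x)+P(x-x_*)$ has a local analytic inverse $\Psi$. For $\xi\in N$ near $0$, the vector $g(\xi)=J'(\Psi(\xi))$ lies in $N$.

Given $x$, put $\xi=P(x-x_*)$. Then $\norm{x-\Psi(\xi)}\le C\norm{J'(x)}$, and hence $\norm{g(\xi)}\le C\norm{J'(x)}$. \L ojasiewicz's inequality in finite dimensions \cite[Section 6]{BM} states that $\dist(\xi,g^{-1}(0))\le C\norm{g(\xi)}^\sigma$ near $0$. Since $\Psi$ maps zeros of $g$ to critical points, the claim follows. In the Morse-Bott case $\Phi$ maps the critical manifold onto a neighbourhood of $0$ in $N$, so $g$ vanishes there.
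\end{proof}

\subsection{Convergence to a Stationary State}
The free energy of \cite{GKRR} need not decrease under the law \eqref{eq:q}. It can, however, be corrected by a nonlocal term. On $Z=H^1_{(0)}\times L^2_{(0)}$ we define
\[
\E_\delta(X)=\int_\G\Big(\frac\eps2|\SG\varphi_\G|^2+\frac1\eps W(m+\varphi_\G)+\frac2\delta w^2\Big)+\frac{k_\infty}2\norm{v_\G}_{-1}^2 .
\]
A linear exchange term is absorbed into the energy in the same way in Foret's scalar model \cite{Fo}, see the discussion in \cite[Section 1]{GKRR}. For $D=\infty$ we have $q_\G=-kv_\G$, and \eqref{eq:X} becomes
\begin{equation}\label{eq:grad}
\pd_tX=-A\E_\delta'(X)+\big(0,(k_\infty-k)v_\G\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We follow the standard argument for asymptotically autonomous gradient flows, cf.\ \cite{HT}. The constants may depend on $\delta$ here. The functional $\E_\delta$ is a continuous polynomial on $Z$, and its Hessian is a compact perturbation of a coercive operator. So Lemma \ref{l:loj} applies at every critical point.

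By \eqref{eq:bulk2}, $u(t)\to u_\infty$, and the last term in \eqref{eq:grad} is $O(e^{-ct})$ in $L^2$. Put $b(t)=\norm{\pd_tX}_{-1}+e^{-ct}$. The regularity \eqref{eq:F} allows us to test \eqref{eq:grad} with $A^{-1}\pd_tX$. For a large constant $K$ and $H(t)=\E_\delta(X(t))+Ke^{-2ct}$, we obtain for almost all $t\ge1$
\[
H'\le-\tfrac14b^2,\qquad\norm{\E_\delta'(X)}_{Z'}\le Cb .
\]
Hence $H$ decreases strictly to a limit $H_\infty$, and $b\in L^2(1,\infty)$.

By \eqref{eq:smooth} the orbit is precompact in $Z$. If $X(t_n)\to X_*$ with $t_n\to\infty$, then $X(t_n+s)\to X_*$ uniformly for $s\in[0,1]$, first in $H^{-1}$ and then in $Z$ by compactness. Thus $\E_\delta'(X_*)=0$ and $\E_\delta(X_*)=H_\infty$.

We cover the compact set of all such $X_*$ by finitely many neighbourhoods from Lemma \ref{l:loj}. For large $t$ this gives $(H-H_\infty)^{1-\vartheta}\le Cb$ with some $\vartheta\in(0,\frac12]$, and so $-\ddt(H-H_\infty)^\vartheta\ge cb$. Therefore $b$ is integrable and $X(t)$ converges. Finally, the second component of $\E_\delta'(X_*)=0$ reads $v_\G=\frac12A(A+\delta k_\infty/4)^{-1}\varphi_\G$. Inserting this into the first component gives \eqref{eq:screened}.
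\end{proof}

\section{Convergence to the Ohta-Kawasaki Equation as $\delta\to0$ and $D\to\infty$}\label{sec:OK}

\subsection{The Linear Part}
Let $\Pi=\frac15\left(\begin{smallmatrix}4&2\\2&1\end{smallmatrix}\right)$ be the orthogonal projection of $\R^2$ onto the line spanned by $(2,1)$. Then $L_\delta=\eps A^2\diag(1,0)+\frac5\delta A(I-\Pi)$. We put
\[
S_\delta(t)=e^{-tL_\delta},\qquad S_0(t)=e^{-\frac45\eps tA^2}\Pi .
\]
On the $j$-th eigenfunction, $S_\delta(t)-S_0(t)$ acts as a $2\times2$ matrix $T_j(t)$.

\begin{lemma}\label{l:lin}
We have $|T_j(t)|\le C\big(\delta\lambda_je^{-c\lambda_j^2t}+e^{-c\lambda_jt/\delta}\big)$ for all $j$ and $t>0$.
\end{lemma}

\begin{proof}
Let $h=\eps\delta\lambda_j/5$, $s=5\lambda_jt/\delta$ and $N=I-\Pi+h\diag(1,0)$. Then $sh=\eps\lambda_j^2t$ and $T_j=e^{-sN}-e^{-4sh/5}\Pi$. The symmetric matrix $N$ has determinant $4h/5$. Its eigenvalues therefore satisfy
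\[
1\le\nu_+\le1+h,\qquad\frac{4h}{5(1+h)}\le\nu_-\le\frac{4h}5 .
\]
If $h\ge\frac12$, both terms of $T_j$ are bounded by $e^{-4s/15}$.

If $h\le\frac12$, the eigenprojection for $\nu_-$ is $(\nu_+I-N)/(\nu_+-\nu_-)=\Pi+O(h)$. Moreover,
\[
|e^{-s\nu_-}-e^{-4sh/5}|\le sh^2e^{-8sh/15}\le Che^{-sh/2}.
\]
Thus $|T_j|\le Che^{-sh/2}+e^{-s}$.
\end{proof}

\subsection{The Error Estimate}
For later use we allow a general coefficient $\kappa$.

\begin{proposition}\label{prop:stab}
Let $0\le\kappa\le K$ be measurable on $(0,T)$, let $\psi$ solve \eqref{eq:OK}--\eqref{eq:OK0}, and put $e=X-(\psi,\psi/2)$. Define
\[
\eta_1=\delta+\int_0^T\norm{k-\kappa}\,dt,\qquad\eta_2=\eta_1+\norm{k-\kappa}_{L^\infty(\tau/2,T;L^2)}.
\]
Then $\int_0^T\norm e\,dt\le C(R,K,T)\eta_1$ and $\sup_{[\tau,T]}\norm e_{3/2}\le C(R,K,\tau,T)\eta_2$.
\end{proposition}

\begin{proof}
Write $e=(e^\varphi,e^v)$ and $X^0=(\psi,\psi/2)$. Problem \eqref{eq:OK}--\eqref{eq:OK0} is equivalent to
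\[
X^0=S_0X(0)+S_0*F^0,\qquad F^0=\big(-Af(m+\psi),-\kappa\psi/2\big),
\]
where $*$ denotes convolution in time. Similarly, $X=S_\delta X(0)+S_\delta*F$. Put $r=(k-\kappa)z$, so that $q_\G=-\kappa v_\G+r_\G$ and $\norm r_{L^1}\le C\norm{k-\kappa}$. Write $f(\varphi)-f(m+\psi)=ae^\varphi$ with $|a|\le C(1+\varphi_\G^2+\psi^2)$. Then
\begin{equation}\label{eq:err}
\begin{gathered}
e=\mathcal R+S_0*G,\\
\mathcal R=(S_\delta-S_0)X(0)+(S_\delta-S_0)*F,\qquad G=\big(-A(ae^\varphi),-\kappa e^v+r_\G\big).
\end{gathered}
\end{equation}
By \eqref{eq:local} and \eqref{eq:psi}, $a$ is bounded in $L^\infty L^1$ and in $L^2L^\infty$. Furthermore,
\[
1+\norm a\le Cb,\qquad b:=1+\norm{\varphi_\G}_{1/2}^2+\norm\psi_{1/2}^2 .
\]

\emph{First Step: The source term.} We claim that
\begin{equation}\label{eq:R}
\int_0^T\big(\norm{\mathcal R}+\norm{a\mathcal R}_{L^1}\big)\le C\delta .
\end{equation}
By Lemma \ref{l:lin}, $\int_0^\infty|T_j|\le C\delta/\lambda_j$. By \eqref{eq:fq}, $F$ is bounded in $L^2(0,T;H^{-2})$. Young's convolution inequality for each $j$ shows that $(S_\delta-S_0)*F$ is $O(\delta)$ in $L^2L^2$.

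For the term containing $X(0)$ we split $T_j=T_j'+T_j''$ with $|T_j'|\le C\delta\lambda_je^{-c\lambda_j^2t}$ and $|T_j''|\le Ce^{-c\lambda_jt/\delta}$. The part belonging to $T_j'$ is $O(\delta)$ in $L^2L^2$. The $H^{3/2}$ norm of the other part is at most $C(t/\delta)^{-3/4}e^{-ct/\delta}$, so this part is $O(\delta)$ in $L^1L^\infty$. The bounds on $a$ now give \eqref{eq:R}.

\emph{Second Step: A weighted bound for $b$.} The space $L^2$ is scaling critical for the cubic nonlinearity. To handle this we use a norm of the type introduced by Chemin and Lerner \cite{CL}. Multiplying the $j$-th coefficient of \eqref{eq:X} by $X_j$ and using \eqref{eq:Q} for this coefficient, we get $\ddt|X_j|^2\le C(f(\varphi)_j^2+\lambda_j^{-1}q_j^2)$. In the same way, $\ddt\psi_j^2\le Cf(m+\psi)_j^2$. By \eqref{eq:fq} and \eqref{eq:psi},
\begin{equation}\label{eq:CL}
\sum_j\sup_{[0,T]}\big(\varphi_j^2+\psi_j^2\big)\le C .
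\end{equation}
Let $I\subset[0,T]$ be an interval, $s\in[0,T]$, and let $y$ be a bounded scalar function. Splitting the integral at $t-s=\int_Iy^2/\sup y^2$ gives
\[
\int_{I\cap(s,T)}(t-s)^{-3/4}y^2\,dt\le5\big(\sup y^2\big)^{3/4}\Big(\int_Iy^2\Big)^{1/4}.
\]
We apply this to $y=\varphi_j$ and $y=\psi_j$, multiply by $\lambda_j^{1/2}$ and sum over $j$. H\"older's inequality and \eqref{eq:CL} yield
\begin{equation}\label{eq:b}
\sup_s\int_{I\cap(s,T)}(t-s)^{-3/4}b(t)\,dt\le C\Big(\int_I\big(1+\norm{\varphi_\G}_2^2+\norm\psi_2^2\big)\Big)^{1/4}.
\end{equation}

\emph{Third Step: The integrated estimate.} The second inequality in \eqref{eq:GN} and duality show that $S_0(t)$ and $S_0(t)A$ map $L^1$ to $L^2$ with norm at most $Ct^{-3/4}$ for $t\le T$. By \eqref{eq:err}, the integrable function $g=\norm e+\norm{ae^\varphi}_{L^1}$ satisfies
\[
g(t)\le\norm{\mathcal R(t)}+\norm{a\mathcal R(t)}_{L^1}+C_1b(t)\int_0^t(t-s)^{-3/4}\big(g+\norm r_{L^1}\big)(s)\,ds .
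\]
By \eqref{eq:local} and \eqref{eq:psi}, we can divide $[0,T]$ into at most $C(R,K,T)$ intervals $[t_i,t_{i+1}]$ on each of which \eqref{eq:b} is at most $1/(2C_1)$. Fubini's theorem and \eqref{eq:R} give
\[
\int_{t_i}^{t_{i+1}}g\le C\eta_1+\frac12\int_0^{t_{i+1}}g .
\]
By induction on $i$, $\int_0^Tg\le C\eta_1$.

\emph{Fourth Step: The pointwise estimate.} Choose $t_0\in(\tau/2,3\tau/4)$ with $\norm{e(t_0)}\le C\eta_1$. We restart the representation \eqref{eq:err} at $t_0$, which adds the term $S_0(t-t_0)e(t_0)$. On $[t_0,T]$, $F$ is bounded in $L^2$ by \eqref{eq:F}, and $a$ is bounded in $L^\infty$ by \eqref{eq:smooth} and \eqref{eq:psi}. Hence $\norm G_{-2}\le C(\norm e+\eta_2)$ there.

The operator $S_0(t)$ has norm at most $Ct^{-3/8}$ from $L^2$ to $H^{3/2}$, and at most $Ct^{-7/8}$ from $H^{-2}$ to $H^{3/2}$. By Lemma \ref{l:lin}, the norm of $S_\delta(t)-S_0(t)$ from $L^2$ to $H^{3/2}$ is at most $C\chi(t)$, where
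\[
\chi(t)=\delta t^{-7/8}+(t/\delta)^{-3/4}e^{-ct/\delta},\qquad\int_0^T\chi\le C\delta,\qquad\chi(t)\le\frac{C\delta}t\quad\text{on }(0,T].
\]
So $y(t)=\norm{e(t_0+t)}_{3/2}$ is integrable and satisfies
\[
y\le y_0+Ct^{-7/8}*y,\qquad y_0=C\eta_2t^{-3/8}+C\chi .
\]
Splitting the convolution at $t/2$ gives $t^{-7/8}*\chi\le C\delta t^{-7/8}$. Henry's inequality therefore yields $y(t)\le C\eta_2$ for $t\ge\tau/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We take $\kappa=c_1u^0+c_2$. Lemma \ref{l:bulk} bounds $u-u^0$ and shows that $\eta_2\le C\eta$. Conservation of mass gives $|\bar v-\overline{v^0}|\le C|\bar k-\kappa|$. Thus \eqref{eq:rate1} and \eqref{eq:rate2} follow from Proposition \ref{prop:stab}. They imply that $q\to q^0:=\kappa(1-v^0)-c_2$ in $L^1L^1$ as $\eta\to0$. Note that $q^0_\G=-\kappa\psi/2$.

For \eqref{eq:lower} we first show that $\pd_t\psi+\kappa\psi\not\equiv0$ on $\G\times(\tau,T)$. Otherwise $\psi=g(t)\phi$ there, with $g$ positive and strictly decreasing and $0\ne\phi\in H^4_{(0)}\subset C^2$. Equation \eqref{eq:OK} then gives
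\[
\eps A^2\phi+f'(m)A\phi+\frac g2f''(m)A(\phi^2)+\frac{4g^2}\eps A(\phi^3)=\kappa\phi .
\]
Three different values of $g$ show that $A(\phi^3)=\Lambda\phi$ for a constant $\Lambda$. Testing with $\phi^3$ shows that $\Lambda>0$. On $\{\phi\ne0\}$ we thus have $3\phi\SL\phi+6|\SG\phi|^2=-\Lambda$. This set has a boundary point because $\bar\phi=0$, and at such a point the identity is impossible.

We can therefore choose $\zeta\in C_c^\infty(\G\times(\tau,T))$ with $\iint(\pd_t\psi+\kappa\psi)\zeta\ne0$. By \eqref{eq:X}, as $\eta\to0$,
\[
\frac4\delta\iint wA\zeta=\iint\big(q_\G\zeta+v_\G\pd_t\zeta\big)\longrightarrow-\frac12\iint(\pd_t\psi+\kappa\psi)\zeta\ne0 .
\]
Since $w=e^v-e^\varphi/2$, we get $\int_\tau^T\norm e\ge c\delta$.

Now let $D<\infty$. As $q^0\not\equiv0$, there is $\xi\in C_c^\infty(\overline B\times(\tau,T))$ with $\nabla\xi\cdot\nu=0$ on $\G$, $\int_B\xi(\cdot,t)=0$ for all $t$, and $\int_\tau^T\!\int_\G q^0\xi\ne0$. By \eqref{eq:k},
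\[
D\int_\tau^T\!\!\int_B(k-\kappa)\Delta\xi=c_1\int_\tau^T\!\!\int_\G q\xi-\int_\tau^T\!\!\int_Bk\,\pd_t\xi\longrightarrow c_1\int_\tau^T\!\!\int_\G q^0\xi\ne0 .
\]
Hence $\int_\tau^T\norm{u-u^0}_{L^2(B)}\ge c/D$.
\end{proof}

\begin{remark}
By \eqref{eq:F}, the chemical potentials $\mu_\G=-A^{-1}\pd_t\varphi$ and $\theta_\G=A^{-1}(q_\G-\pd_tv_\G)$ are bounded in $L^2(\tau,T;H^2)$. They therefore converge weakly in this space to $-A^{-1}\pd_t\psi$ and $-\frac12A^{-1}(\pd_t\psi+\kappa\psi)$, which are the potentials in the limit system of \cite{AK}.
\end{remark}

\subsection{Large Times}\label{sec:long}
We regard the solution as an approximate orbit of the Ohta-Kawasaki flow. The argument is a quantitative form of the familiar principle that chain recurrent points of a gradient flow with finitely many critical values are stationary, cf.\ \cite{MST}.

\begin{proof}[Proof of Theorem \ref{thm:long}]
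All constants depend on the data only through $m$ and $M$. We restart the solution at time $T_R$ and apply \eqref{eq:bulk2}. This proves the assertion on $u$. It also shows that $\norm{k-k_\infty}+|\bar v-v_\infty|\le C\eta$ for all large $t$.

For large $n\in\mathbb N$ let $x_n=\frac45\varphi_\G(n)+\frac25v_\G(n)$, and let $\psi_n$ solve \eqref{eq:OK} with $\kappa\equiv k_\infty$ and $\psi_n(0)=x_n$. This equation reads $\frac54\pd_t\psi=-A\E'(\psi)$. Proposition \ref{prop:stab} gives
\begin{equation}\label{eq:shadow}
\sup_{1\le t\le3}\norm{X(n+t)-(\psi_n,\psi_n/2)(t)}_{3/2}\le C\eta,\qquad\text{so that}\quad\norm{x_{n+1}-\psi_n(1)}_{3/2}\le C\eta .
\end{equation}
By \eqref{eq:psi}, $\psi_n$ is bounded in $H^2$ on $[1,3]$. Hence $X(t)$ and $x_n$ are eventually bounded in $H^{3/2}$, and it suffices to consider small $\eta$.

The set $\Crit$ contains a minimizer of $\E$. Testing $\E'(\psi)=0$ with $\psi$ and using elliptic regularity, we see that $\Crit$ is bounded in $H^2$ and thus compact in $H^1$. Lemma \ref{l:loj} applies to $\E$ on $H^1_{(0)}$. By the first inequality in \eqref{eq:loj}, the set $\E(\Crit)$ is finite. Closed balls of $H^{3/2}$ are compact in $H^1$, so the second inequality and a covering argument give $\sigma\in(0,1]$ with
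\begin{equation}\label{eq:dist}
\dist_{H^1}(x_n,\Crit)\le Cg_n^\sigma,\qquad\dist(E_n,\E(\Crit))\le Cg_n^{2\sigma},
\end{equation}
where $E_n=\E(x_n)$ and $g_n=\norm{\E'(x_n)}_{-1}$. The second bound follows from the first by Taylor's formula. In the Morse-Bott case $\sigma=1$.

Since $f'$ is bounded below, the difference $\hat\psi$ of two solutions of the Ohta-Kawasaki equation satisfies $\ddt\norm{\hat\psi}_{-1}^2\le C\norm{\hat\psi}_{-1}^2$. Applied to time translates, this gives $\norm{\pd_t\psi_n(t)}_{-1}\le C\norm{\pd_t\psi_n(s)}_{-1}$ for almost all $0<s<1<t<2$. The energy inequality then yields
\[
E_n-\E(\psi_n(1))\ge\frac54\int_0^1\norm{\pd_t\psi_n}_{-1}^2\ge c\norm{\E'(\psi_n(t))}_{-1}^2
\]
for almost all $t\in(1,2)$, and by continuity for $t=1$. We expand $\E$ and $\E'$ around $\psi_n(1)$ and use \eqref{eq:shadow} and Young's inequality. This gives
\begin{equation}\label{eq:step}
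E_{n+1}\le E_n-cg_{n+1}^2+C\eta^2 .
\end{equation}

Call $n$ \emph{slow} if $g_n\le K\eta$. Here $K$ is so large that $E_{n+1}\le E_n-\eta^2$ whenever $n+1$ is not slow. Since $E_n\ge0$, there are infinitely many slow indices. For each of them, \eqref{eq:dist} provides $\ell_n\in\E(\Crit)$ with $|E_n-\ell_n|\le C\eta^{2\sigma}$. If $n<n'$ are consecutive slow indices, then
\[
E_{n'}-C\eta^2\le E_j\le E_n+C\eta^2\qquad\text{for }n\le j\le n'.
\]
In particular $\ell_{n'}\le\ell_n+C\eta^{2\sigma}$. As $\E(\Crit)$ is finite and $\eta$ is small, this forces $\ell_{n'}\le\ell_n$. So $\ell_n$ is eventually equal to a constant $\ell$, and $|E_j-\ell|\le C\eta^{2\sigma}$ for all large $j$. Now \eqref{eq:step} gives $g_j\le C\eta^\sigma$ for all large $j$.

Put $\gamma=\sigma^2$. By \eqref{eq:dist} and \eqref{eq:shadow}, for each large $n$ there is $\psi_*\in\Crit$ with $\norm{\psi_n(1)-\psi_*}\le C\eta^\gamma$. Both $\psi_n$ and $\psi_*$ are bounded in $L^\infty$ on $[1,3]$. Duhamel's formula shows that $y(t)=\norm{\psi_n(1+t)-\psi_*}_{3/2}$ satisfies $y\le C\eta^\gamma t^{-3/8}+Ct^{-7/8}*y$. Henry's inequality gives $y\le C\eta^\gamma$ on $[1,2]$. Together with \eqref{eq:shadow} this proves the estimate on $[n+2,n+3]$ for all large $n$.
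\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:no}]
Put $p_j^\delta=\eps\lambda_j+f'(m)+k_\infty/(4\lambda_j+\delta k_\infty)$. Then $0\le p_j-p_j^\delta\le C\delta$ for all $j$, and $p_j-p_j^\delta\ge c_j\delta$ with $c_j>0$.

(1) We have $\langle\E'(\psi),\psi\rangle=\sum_jp_j\psi_j^2+\frac4\eps\int_\G\psi^4>0$ for $\psi\ne0$, so $\Crit=\{0\}$. Minimizing over $v_\G$ gives
\[
\min_{v_\G}\E_\delta(\varphi,v_\G)-\E_\delta(0)=\frac12\sum_jp_j^\delta\varphi_j^2+\frac1\eps\int_\G\varphi^4\ge-C\delta\norm\varphi^2 .
\]
For $\varphi$ a small multiple of $\sqrt\delta\,\omega_j$ with $p_j=0$, this expression is at most $-c\delta^2$. Hence a minimizer of $\E_\delta$, which exists by the direct method, satisfies $\norm\varphi^2\ge c\delta$. By \eqref{eq:grad} it defines a stationary solution with $u=u_\infty$.

(2) Fix $\delta$ and an index $j$ with $p_j<0$. We take the data $(u_\infty,\,m+\alpha\omega_j,\,v_\infty-2\alpha\omega_j)$ with small $\alpha>0$. Then $\psi\equiv0$ and $k\equiv k_\infty$, so $\E_\delta(X)$ is nonincreasing by \eqref{eq:grad}. The linearization of \eqref{eq:grad} at $0$ has the solution $y(t)\omega_j$, where
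\[
y'=-\lambda_jHy,\qquad y(0)=(1,-2),\qquad H=\frac5\delta(I-\Pi)+\diag\big(\eps\lambda_j+f'(m),\,k_\infty/\lambda_j\big).
\]
The quadratic form of $H$ takes the value $p_j<0$ at $(1,\frac12)$, so $H$ has a negative eigenvalue. The entries of the diagonal matrix have opposite signs, so $y(0)$ is not an eigenvector of $H$. Consequently $y\cdot Hy<0$ on some interval $[T-1,T]$.

By Lemma \ref{l:uniq}, $X=O(\alpha)$ in $L^\infty L^2\cap L^2(0,T;H^2\times H^1)$. Hence $f(\varphi)-f(m)-f'(m)\varphi_\G=O(\alpha^2)$ in $L^2L^2$. The $L^2$ estimate for the linearized system gives $X-\alpha y\omega_j=O(\alpha^2)$ in $L^2(0,T;H^2\times H^1)$. Therefore
\[
\lim_{\alpha\to0}\alpha^{-2}\int_{T-1}^T\big(\E_\delta(X)-\E_\delta(0)\big)\,dt=\frac12\int_{T-1}^Ty\cdot Hy\,dt<0 .
\]
For small $\alpha$, the limit in Theorem \ref{thm:conv} thus has less energy than $0$, and so $\phi\ne0$. For small $\delta$ we have $|p_i^\delta|\ge c\lambda_i$ for all $i$. Equation \eqref{eq:screened} then gives $\norm\phi_1\le C(\norm\phi_1^2+\norm\phi_1^3)$, that is, $\norm\phi_1\ge c$.
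\end{proof}

\end{document}
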